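\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ud}{\underline d}
\newcommand{\ue}{\underline e}
\newcommand{\tg}{\tilde g}
\newcommand{\wO}{\widetilde O}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{saynum}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[The canonical compactified jacobian]{The canonical compactified
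  jacobian and its theta divisor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\begin{saynum}
  Fix an algebraically closed field $k$ of any characteristic and a
  reduced projective curve $C$ over $k$, not necessarily connected. Put
  $g=1-\chi(\cO_C)$. For smooth $C$, the invertible sheaves of degree
  $g-1$ with a nonzero section form the theta divisor. For singular $C$
  one looks for this divisor on a projective moduli space of rank 1
  sheaves. Such spaces were constructed by Altman and Kleiman
  \cite{AK80} for irreducible curves, by Oda and Seshadri \cite{OS79}
  for nodal curves, and by Seshadri \cite{Ses82} and Simpson
  \cite{Sim94} in general. In the irreducible case the theta divisor is
  due to Soucaris \cite{Sou94} and Esteves \cite{Est97}.
\end{saynum}

\begin{saynum}
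  Reducible nodal curves were treated by Alexeev
  \cite[Theorem~4.9]{Ale96}, see also \cite{Ale04}. He stratified the
  moduli space $\Jac_{g-1}(C)$ by homogeneous spaces over $\Pic^0(C)$,
  indexed by stable multidegrees on subgraphs of the dual graph. He also
  showed that the condition $h^0>0$ defines a Cartier divisor $\Theta$.
  We give a simpler proof of this result, stated below as
  Theorem~\ref{thm:main}.
\end{saynum}

\begin{saynum}\label{say:old}
  The difficult half concerns $\Theta$. The known argument has four
  ingredients:
  \begin{enumerate}
  \item semistable multidegrees come from orientations of the dual graph
    (\cite{Hak65}, \cite[4.5]{Ale96});
  \item a multidegree coming from an orientation is represented by a
    sheaf without sections (Beauville \cite[2.1]{Bea77});
  \item the determinant line bundle descends from a $Quot$-scheme to its
    GIT quotient;
  \item $\Jac_{g-1}(C)$ is reduced, so that a generically nonzero
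    section defines a Cartier divisor. Reducedness is obtained by
    comparison with \cite{OS79}.
  \end{enumerate}
\end{saynum}

\begin{saynum}
  We replace all four by one lemma: a general twist of a semistable
  sheaf by $\Pic^0(C)$ has no sections. Its proof is a short induction
  that ignores both the dual graph and the singularities. Given the
  lemma, the classical quotients of translated theta functions
  \begin{displaymath}
    \frac{\theta\,\theta_{a+b}}{\theta_a\,\theta_b}
  \end{displaymath}
  are regular functions on open sets that cover $\Jac_{g-1}(C)$, and
  they are local equations of $\Theta$. They are not zero divisors
  because, by the same lemma, $\Theta$ can be translated away from any
  finite set. The strata are the orbits of $\Pic^0(C)$.
\end{saynum}

\begin{saynum}
  Besides textbook material we quote the existence of the moduli space,
  which the theorem presupposes, and the formal properties of the
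  determinant of cohomology. Both are stated in
  section~\ref{sec:jac}. The proof occupies sections~\ref{sec:theta}
  and~\ref{sec:description}. Section~\ref{sec:ample} is a complement
  showing that $\Theta$ is ample, and section~\ref{sec:comparison}
  records the sources of the ideas. The curve is assumed to be nodal
  only in section~\ref{sec:description}. Thus $\Theta$ is an ample
  Cartier divisor for every reduced curve.
\end{saynum}


\section{Definition of $\Jac_{g-1}$}
\label{sec:jac}

Schemes are of finite type over $k$. Points are closed, unless they are
called generic or associated.

\begin{defn}
  A coherent sheaf on $C$ has \emph{depth 1} if none of its nonzero
  subsheaves has finite support. It is \emph{admissible} if, in
  addition, it has rank 1 at every generic point of $C$. An admissible
  sheaf $F$ has degree $g-1$ when $\chi(F)=0$.

  A depth 1 sheaf $F$ with $\chi(F)=0$ is \emph{semistable} (resp.
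  \emph{stable}) if $\chi(E)\le0$ (resp. $<0$) for all subsheaves
  $0\ne E\subsetneq F$. This is slope (semi)stability for any
  polarization. A semistable $F$ has a filtration whose quotients are
  stable with $\chi=0$. Their direct sum $\gr F$ depends only on $F$. We
  call $F$ \emph{polystable} if $F\simeq\gr F$.
\end{defn}

\begin{saynum}
  Let $G=\Pic^0(C)$ be the group of invertible sheaves of degree 0 on
  every component. It is smooth and connected, so
  $\chi(E\otimes A)=\chi(E)$ for every coherent sheaf $E$ and every
  $A\in G$. Hence twisting by $A$ preserves (semi)stability and commutes
  with $\gr$.

  A \emph{family} over $S$ is an $S$-flat coherent sheaf $\cF$ on
  $C\times S$ whose fibers are admissible and semistable with $\chi=0$.
  A construction on families is \emph{natural} if it is compatible with
  isomorphisms and with base change.
\end{saynum}

\begin{thm}[Seshadri, Simpson]\label{thm:existence}
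  There are a projective scheme $J=\Jac_{g-1}(C)$ and, for every family
  over $S$, a natural morphism $S\to J$, such that:
  \begin{enumerate}
  \item the points of $J$ are the semistable admissible sheaves with
    $\chi=0$, two sheaves being identified when they have isomorphic
    $\gr$;
  \item a subset of $J$ is open if its preimages under all these
    morphisms are open;
  \item for open $U\subset J$, a natural choice of a regular function on
    $S$, for all families with $S$ mapping into $U$, comes from a unique
    regular function on $U$;
  \item the tensor product defines an algebraic action of $G$ on $J$.
  \end{enumerate}
\end{thm}

See \cite[Part~7, Theorem~15]{Ses82}, \cite[1.21]{Sim94}, and
\cite{Lan04} for Simpson's construction in any characteristic. There $J$
is a good quotient of a scheme $R$ carrying a family from which all
families are locally induced. Parts (2) and (3) say that $J$ has the
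quotient topology and that its functions are the invariant functions.
Part (4) holds because $G\times J$ is likewise the quotient of
$G\times R$.

\begin{saynum}\label{say:det}
  Let $\pi:C\times S\to S$ be the projection and let $\cF$ be any
  $S$-flat coherent sheaf on $C\times S$. By \cite{KM76}, see also
  \cite[\S6.1]{Est01}, there is a natural invertible sheaf
  \begin{displaymath}
    \lambda(\cF)=(\det R\pi_*\cF)^{-1}
  \end{displaymath}
  on $S$, and it is naturally multiplicative in short exact sequences.
  If the fibers have $\chi=0$, then $R\pi_*\cF$ is locally represented
  by a square matrix. The determinants of these matrices form a natural
  section $\theta(\cF)$ of $\lambda(\cF)$, which vanishes at $s$ iff
  $h^0(\cF_s)>0$.
\end{saynum}


\section{Definition of $\Theta$}
\label{sec:theta}

In this section the singularities of $C$ are arbitrary.

\begin{lem}\label{lem:key}
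  Let $F$ be a depth 1 sheaf of rank $\le1$ at every generic point.
  Assume that $\chi(E)\le0$ for all subsheaves $E\subseteq F$. Then
  $H^0(F\otimes A)=0$ for all $A$ in a dense open subset of $G$.
\end{lem}
\begin{proof}
  We use induction on the number of components of $\Supp F$, starting
  from $F=0$. For a component $C_i\subset\Supp F$, let $F^i\subset F$
  consist of the local sections that vanish generically on $C_i$. The
  induction hypothesis applies to each $F^i$. Since $G$ is irreducible
  and $h^0$ is semicontinuous, after replacing $F$ by a general twist we
  have
  \begin{displaymath}
    H^0(F^i)=0\ \text{ for all } i,\qquad
    h^0(F)\le h^0(F\otimes A)\ \text{ for all } A\in G.
  \end{displaymath}
  It is enough to show that now $H^0(F)=0$.

  Suppose that $F$ has a section $s\ne0$. Then $H^1(F)\ne0$, because
  $\chi(F)\le0$. By duality there is a nonzero map
  $\varphi:F\to\omega_C$. As $\omega_C$ has depth 1, the map $\varphi$
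  is generically nonzero on some $C_i\subset\Supp F$. So is $s$, since
  $H^0(F^i)=0$. Choose distinct points $p,q\in C_i$, smooth on $C$, with
  $\varphi(p)\ne0$ and $s(q)\ne0$.

  The subspace $\Hom(F(p),\omega_C)\subset\Hom(F,\omega_C)$ does not
  contain $\varphi$. Hence $h^1(F(p))<h^1(F)$, and
  $\chi(F(p))=\chi(F)+1$ gives $H^0(F(p))=H^0(F)$. The subspace
  $H^0(F(p-q))$ of this space does not contain $s$. So
  $h^0(F(p-q))<h^0(F)$, a contradiction since $\cO(p-q)\in G$.
\end{proof}

\begin{notation}
  Let $\Div^0$ be the group of divisors supported on the smooth locus of
  $C$ and of degree 0 on every component. It maps onto $G$, because an
  invertible sheaf is trivial near any finite set. For $a\in\Div^0$ and
  a family $\cF$ write $\lambda_a=\lambda(\cF(a))$ and
  $\theta_a=\theta(\cF(a))$. We drop the index on $\lambda$ and $\theta$
  when $a=0$.
\end{notation}

\begin{lem}\label{lem:cover}
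  The condition $H^0(F(a))=0$ defines an open subset $U_a\subset J$. The
  sets $U_a\cap U_b\cap U_{a+b}$, for $a,b\in\Div^0$, cover $J$.
\end{lem}
\begin{proof}
  A sheaf with $\chi=0$ has $h^0=h^1$. By the long exact sequence, an
  extension of two such sheaves has $h^0=0$ iff both of them do. So the
  condition depends only on $\gr F$. It is open by semicontinuity and
  \ref{thm:existence}(2).

  For $x\in J$, the set $W=\{A\in G\mid A\cdot x\in U_0\}$ is open and
  dense by \ref{lem:key}. Choose $\cO(a)\in W$, and then
  $\cO(b)\in W\cap\cO(-a)W$. Then $x\in U_a\cap U_b\cap U_{a+b}$.
\end{proof}

\begin{thm}\label{thm:theta}
  There is a canonical effective Cartier divisor $\Theta$ on $J$ whose
  pullback to the base of any family $\cF$ is the zero scheme of
  $\theta(\cF)$. Its support is the locus $h^0>0$, and it contains no
  orbit of $G$.
\end{thm}
\begin{proof}
  Let $p$ be a smooth point of $C$. By flatness, a family $\cF$ is
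  invertible near $p\times S$. Denote by $\cF_p$ its restriction to
  $p\times S=S$. A basis of the fiber of $\cO(a)$ at $p$ gives a natural
  exact sequence
  \begin{displaymath}
    0\to\cF(a-p)\to\cF(a)\to\cF_p\to0 .
  \end{displaymath}
  Adding or removing one point at a time, we obtain for $a=\sum n_pp$ a
  natural isomorphism
  $\lambda_a\simeq\lambda\otimes\bigotimes_p\cF_p^{-n_p}$. Therefore,
  naturally,
  \begin{equation}\label{eq:square}
    \lambda_a\otimes\lambda_b\simeq\lambda\otimes\lambda_{a+b}.
  \end{equation}

  Consider the families mapping into $U=U_a\cap U_b\cap U_{a+b}$. For
  them $t=\theta_a\theta_b/\theta_{a+b}$ is a natural nowhere vanishing
  section of $\lambda$. By \ref{thm:existence}(3),
  \begin{displaymath}
    f=\theta/t
  \end{displaymath}
  is a regular function on $U$. Let $t'$ be any natural nowhere
  vanishing section of $\lambda$ over another open set $U'$, and let
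  $f'=\theta/t'$. By \ref{thm:existence}(3) again, $t'/t$ is a unit on
  $U\cap U'$ and $f=(t'/t)f'$. In view of \ref{lem:cover}, the equations
  $f=0$ define a closed subscheme $\Theta\subset J$, independent of all
  choices. It has the required pullbacks. Its complement is $U_0$, so it
  contains no orbit by \ref{lem:key}.

  It remains to see that the functions $f$ are not zero divisors, i.e.\
  that $U_0$ contains the associated points $\xi_1,\dots,\xi_r$ of $J$.
  Pick a point $x_j$ in the closure of each $\xi_j$. By \ref{lem:key}, a
  general $A\in G$ moves all the $x_j$ into $U_0$. Since $U_0$ is open,
  it contains all the $A\cdot\xi_j$. But $A$ is an automorphism of $J$,
  so it only permutes the $\xi_j$.
\end{proof}


\section{Description of $\Jac_{g-1}$ for a nodal curve}
\label{sec:description}

Now assume that all singular points of $C$ are nodes.

\begin{notation}
  \begin{enumerate}
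  \item $\Gamma$ is the dual graph, with a vertex $i$ for each component
    $C_i$ and an edge for each node. The geometric genus of $C_i$ is
    $\tg_i$.
  \item A subgraph $\Gamma'\subset\Gamma$ is \emph{generating} if it
    contains all the vertices. We write $\nu:C'=C(\Gamma')\to C$ for the
    normalization at the nodes outside $\Gamma'$.
  \item $h(\Gamma')$ is the first Betti number. Thus
    $\dim\Pic^0(C')=\sum\tg_i+h(\Gamma')$.
  \item For a multidegree $\ud=(d_i)$ on $\Gamma'$, the \emph{normalized
      multidegree} $\ue$ is given by $e_i=d_i-\tg_i+1$. For a set $D$ of
    vertices put
    \begin{displaymath}
      \chi'(D)=\sum_{i\in D}e_i-
      \#\{\text{edges of $\Gamma'$ with both ends in }D\}.
    \end{displaymath}
  \end{enumerate}
  We also regard $D$ as a subcurve of $C'$. By Riemann--Roch,
  $\chi'(D)=\chi(L|_D)$ for every $L\in\Pic_{\ud}(C')$.
\end{notation}

\begin{defn}\label{defn:stable}
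  The multidegree $\ud$ (or $\ue$) is \emph{stable} on $\Gamma'$ if
  $\chi'(D)\ge0$ for all $D$, with equality exactly when $D$ is a union
  of connected components of $\Gamma'$.
\end{defn}

\begin{rem}
  With $D$ replaced by its complement, these are the inequalities of
  \cite[4.5]{Ale96}, strictness being understood on each connected
  component of $\Gamma'$.

  We will not use the equivalent formulation by orientations, but it is
  quickly recovered. Give the vertex $i$ exactly $e_i$ slots. By the
  inequalities $\chi'\ge0$ and Hall's marriage theorem, the edges can be
  matched bijectively with the slots, each edge with a slot at one of
  its ends. Direct each edge towards its slot. This orientation has
  indegrees $e_i$. Conversely, for any orientation with indegrees $e_i$,
  the number $\chi'(D)$ counts the arrows entering $D$ from outside. So
  stability means that such an orientation exists and that every
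  nonempty cut has arrows in both directions.
\end{rem}

\begin{lem}\label{lem:dictionary}
  The rule $(\Gamma',L)\mapsto\nu_*L$ is a bijection, on isomorphism
  classes, from the pairs with $L$ invertible of stable multidegree on
  $C(\Gamma')$ to the polystable admissible sheaves with $\chi=0$.
\end{lem}
\begin{proof}
  Let $F$ be admissible. Let $(O,m)$ be the local ring of a node $x$,
  and $\wO$ its normalization. Then $m$ is an ideal of $\wO$ and
  $\wO/m=k\times k$. All ideals of $\wO$ are principal, so we can embed
  $F_x$ in the total ring of fractions in such a way that $\wO F_x=\wO$.
  Then $m=mF_x\subset F_x\subset\wO$. The subspace $F_x/m$ generates the
  module $k\times k$, so it is either everything or a line spanned by a
  unit. Accordingly $F_x\simeq\wO$ or $F_x\simeq O$. Let $\Gamma'$ have
  as edges the nodes of the second kind. Then $F$ is an invertible
  module over $\mathcal End(F)=\nu_*\cO_{C'}$. Hence $F=\nu_*L$ for a
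  unique pair $(\Gamma',L)$ with $L$ invertible.

  Since $\End F=H^0(\cO_{C'})$, the indecomposable summands of $F$ are
  the sheaves $\nu_*(L|_Y)$, for the connected components $Y$ of $C'$.
  So $F$ is polystable with $\chi=0$ iff each of them is stable with
  $\chi=0$. Saturating a subsheaf can only increase $\chi$. Therefore
  such a summand with $\chi=0$ is stable iff all its proper nonzero
  depth 1 quotients have $\chi>0$. A depth 1 quotient is determined by
  its support, so these quotients are the $\nu_*(L|_D)$ with
  $\emptyset\ne D\subsetneq Y$. The resulting conditions $\chi'(Y)=0$
  and $\chi'(D)>0$ are those of \ref{defn:stable}.
\end{proof}

\begin{thm}[Alexeev]\label{thm:main}
  \begin{enumerate}
  \item The orbits of $\Pic^0(C)$ form a finite stratification of
    $\Jac_{g-1}(C)$ by homogeneous spaces. The strata are in bijection
    with the pairs $(\Gamma',\ud)$, where $\Gamma'$ is a generating
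    subgraph and $\ud$ is a stable multidegree on it. The map
    $L\mapsto\nu_*L$ identifies the $k$-points of
    $\Pic_{\ud}(C(\Gamma'))$ with those of the stratum $(\Gamma',\ud)$.
    This stratum has codimension $h(\Gamma)-h(\Gamma')$.
  \item $\Jac_{g-1}(C)$ carries a canonical Cartier divisor $\Theta$. On
    each stratum it cuts out the divisor, possibly empty, of the sheaves
    $L$ with $h^0(L)>0$.
  \end{enumerate}
\end{thm}

Before the proof we read off two cases from \ref{defn:stable}.

\begin{example}
  Let $\Gamma$ be a forest. An edge of $\Gamma'$ would split its
  connected component into parts $D_1,D_2$ with
  $\chi'(D_1)+\chi'(D_2)=1$, which stability forbids. So $\Gamma'$ has
  no edges, $\ue=0$, and the only stratum corresponds to
  $\prod\Pic^{\tg_i-1}(C_i)$.
\end{example}

\begin{example}
  Let $C$ consist of two smooth curves meeting at $n\ge1$ points. On a
  subgraph with $m\ge1$ edges, $\ue$ is stable iff $e_1,e_2>0$ and
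  $e_1+e_2=m$. This gives $\binom nm(m-1)$ strata of codimension $n-m$.
  The subgraph without edges gives one more, of codimension $n-1$.
\end{example}

\begin{proof}[Proof of \ref{thm:main}]
  (1) Each point of $J$ is represented by a unique polystable sheaf. The
  direct image of a Poincar\'e sheaf defines a morphism
  $\Pic_{\ud}(C')\to J$ for each stable $\ud$. By \ref{lem:dictionary},
  these morphisms are injective and their images partition $J$. They are
  finite in number, because the $e_i$ are nonnegative and add up to the
  number of edges of $\Gamma'$.

  We have $\nu_*L\otimes A=\nu_*(L\otimes\nu^*A)$. Moreover
  $\nu^*:G\to\Pic^0(C')$ is onto, as one sees by gluing fibers over the
  nodes. So the images are exactly the orbits. In particular each of
  them is locally closed, and its closure is a union of orbits. The
  orbit $(\Gamma',\ud)$ has dimension $\sum\tg_i+h(\Gamma')$.

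  To get the codimension, it suffices to show that a stratum with
  $h(\Gamma')<h(\Gamma)$ lies in the closure of a stratum with larger
  $h$. Indeed, $J$ then has pure dimension $\sum\tg_i+h(\Gamma)$.
  Contract each connected component of $\Gamma'$ in $\Gamma$ to a point.
  The resulting graph has Betti number $h(\Gamma)-h(\Gamma')>0$, so it
  contains a cycle, possibly a loop, with edges $x_1,\dots,x_r$. Orient
  the cycle, and let $p_j,q_j\in C'$ be the branches of $x_j$ at its
  tail and at its head. Adding the $x_j$ to $\Gamma'$ gives a graph
  $\Gamma''$ with $h(\Gamma'')=h(\Gamma')+1$.

  Take $L\in\Pic_{\ud}(C')$, put $M=L(q_1+\dots+q_r)$, and let $\ud''$
  be the multidegree of $M$. For the pair $(\Gamma'',\ud'')$ we have
  \begin{displaymath}
    \chi''(D)=\chi'(D)+\#\{j\mid x_j\text{ enters $D$ from outside}\}.
  \end{displaymath}
  Both terms are nonnegative. They both vanish iff $D$ is a union of
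  connected components of $\Gamma'$ that includes all or none of those
  on the cycle. So $\ud''$ is stable on $\Gamma''$. Now trivialize the
  fibers of $M$ at the $p_j,q_j$, and define $F_z\subset\nu_*M$, for
  $z\in\bA^1$, by the conditions
  \begin{displaymath}
    s(q_j)=z\,s(p_j),\qquad j=1,\dots,r.
  \end{displaymath}
  These conditions are independent for every $z$, so the $F_z$ form a
  flat family. We have $F_0=\nu_*L$, and $F_z$ lies in the stratum
  $(\Gamma'',\ud'')$ for $z\ne0$. This proves (1).

  (2) Take $\Theta$ from \ref{thm:theta}. It contains no stratum. Since
  $\nu$ is finite, $\nu_*$ does not change cohomology. So the pullback
  of $\Theta$ to $\Pic_{\ud}(C')$ is the locus $h^0(L)>0$, with its
  determinantal scheme structure.
\end{proof}


\section{Ampleness of $\Theta$}
\label{sec:ample}

Ampleness is not part of Theorem~\ref{thm:main}. For nodal curves it is
announced in the introduction of \cite{Ale96} and proved in
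\cite{Ale04}. Here is a direct argument.

\begin{thm}
  For every reduced projective curve $C$ the divisor $\Theta$ is ample.
\end{thm}
\begin{proof}
  By \eqref{eq:square}, $\theta_a\theta_{-a}$ is a natural section of
  $\lambda^2$. With $t$ as in the proof of \ref{thm:theta}, the
  functions $\theta_a\theta_{-a}/t^2$ glue to a section of
  $\cO_J(2\Theta)$, which is nonzero exactly on $U_a\cap U_{-a}$. These
  sets cover $J$ by \ref{lem:key}. So $|2\Theta|$ defines a morphism,
  and we must show that it contracts no curve. On a contracted complete
  irreducible curve $Z$, a section that is nonzero at one point is
  nonzero everywhere. Hence $Z$ lies in some $U_a$, and a translate of
  $Z$ lies in $U_0$. It is therefore enough to show that regular
  functions separate the points of $U_0$.

  Fix a finite morphism $\rho:C\to\bP^1$ and a coordinate $z$ on
  $\bA^1\subset\bP^1$. For $F$ in $U_0$ the vector bundle $\rho_*F$ has
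  no cohomology. Hence $\rho_*F=V\otimes\cO(-1)$, where
  $V=H^0(F\otimes\rho^*\cO(1))$. A regular function $u$ on
  $\rho^{-1}(\bA^1)$ acts on this bundle by a polynomial $\sum u_jz^j$
  with $u_j\in\End V$. This makes $V$ a module over the free algebra
  $\Lambda$ on all the symbols $u_j$, and the module determines $F$.

  A submodule $V'$ gives a subbundle $V'\otimes\cO(-1)$ preserved by
  $\rho_*\cO_C$, i.e.\ a subsheaf of $F$. A composition series of $V$
  thus gives a filtration of $F$. Its quotients are determined by the
  composition factors of $V$. They have no cohomology, so they are
  semistable with $\chi=0$. Hence the composition factors determine
  $\gr F$.

  By the Brauer--Nesbitt theorem \cite[\S20]{Bou}, the composition
  factors of a finite-dimensional $\Lambda$-module are determined by the
  characteristic polynomials of all elements of $\Lambda$. In a family
  mapping into $U_0$, the spaces $V$ form a vector bundle with a
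  $\Lambda$-action, compatibly with base change. So the coefficients of
  these polynomials are regular functions on $U_0$ by
  \ref{thm:existence}(3), and they separate points.
\end{proof}


\section{Comparison with earlier proofs}
\label{sec:comparison}

\begin{saynum}
  For invertible sheaves on a nodal curve, Lemma~\ref{lem:key} recovers
  the combination of (1) and (2) in \ref{say:old}. The later accounts
  \cite[\S\S1.3, 2.1]{Cap09} and \cite[\S4]{Chr} also rest on these two
  results. Caporaso uses an orientation to find a nonzero minor in the
  matrix of gluing conditions at the nodes.

  For arbitrary reduced curves the closest statement is due to Esteves
  \cite[Theorem~11]{Est01}. Following the method of Faltings
  \cite{Fal93} and Seshadri, he kills the cohomology of a semistable
  sheaf by tensoring with a vector bundle of some rank. Choosing a twist
  with minimal $h^0$ and then improving it belongs to that method. On an
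  irreducible curve, lowering $h^0$ by a twist $\cO(p-q)$ is classical.
  The obstacle on a reducible curve is that $s$ and $\varphi$ may live
  on different components. What we add is the induction on the support,
  which removes this obstacle.
\end{saynum}

\begin{saynum}
  Formula \eqref{eq:square} is the theorem of the square. For theta
  functions on compactified jacobians see \cite{Sou94,Est97,Est01}. In
  \cite{Ale96}, and again in \cite[4.3]{Est09}, theta subschemes are
  carried to the coarse moduli space through its GIT construction. Using
  \eqref{eq:square} to write local equations leaves only functions to be
  descended. The translation argument in \ref{thm:theta} needs no
  information on the local structure of $J$. This is why it applies to
  nonplanar singularities, where the Cartier property is mentioned as
  unknown in \cite{CMK} even for integral curves.
\end{saynum}

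\begin{saynum}
  Lemma~\ref{lem:dictionary} is standard \cite{OS79,Ses82,Ale96} and is
  proved here for completeness. Adding a directed cycle is the idea
  behind Robbins' theorem \cite{Rob39}. The closure relations among the
  strata are studied in detail in \cite{CC19}. The matrix polynomials of
  section~\ref{sec:ample} come from Beauville's description of the
  complement of the theta divisor of a spectral curve \cite{Bea90}. For
  reducible nodal spectral curves see Izosimov \cite{Izo}.
\end{saynum}


\end{document}
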